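\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\y}{\mathfrak{y}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
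\newcommand{\uI}{\underline{I}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\fpt}{fpt}

\begin{document}

\title[$F$-volumes and multiplier ideals]{$F$-Volumes and multiplier ideals in a fixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an effective form of the correspondence between test ideals and multiplier ideals. Consider ideals on a smooth variety of dimension $n$ and characteristic $p\geq n$. If some log resolution lifts modulo $p^2$, then their mixed test ideals and multiplier ideals differ by a shift of at most $(2n-1)/p$ in the exponents. The prime need not be large with respect to the ideals, and on surfaces the result is unconditional. We deduce estimates of optimal order for $F$-thresholds and $F$-volumes, and an explicit bound on $p$ beyond which a rational singularity with a liftable resolution is $F$-rational.
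\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We fix an algebraically closed field $k$ of characteristic $p>0$, and all rings are finitely generated $k$-algebras unless we say otherwise. Let $\uI=I_1,\ldots,I_t$ be nonzero ideals in a smooth domain $R$ of dimension $n$, and let $J$ be a proper ideal whose radical contains them. Badilla-C\'espedes, N\'u\~nez-Betancourt, and Rodr\'iguez-Villalobos \cite{FVol} introduced the $F$-volume
\[
\Vol_F^J(\uI)=\lim_{e\to\infty}\frac{|\V^J_{\uI}(p^e)|}{p^{et}},
\qquad
\V^J_{\uI}(p^e)=\{a\in\NN^t\mid I_1^{a_1}\cdots I_t^{a_t}\not\subseteq J^{[p^e]}\}.
\]
For $t=1$ this is the $F$-threshold $c^J(I)$ \cite{MTW}. In general it measures the set of exponents $\lambda$ for which the mixed test ideal $\tau(\uI^\lambda)$ is not contained in $J$. This set can be a fractal \cite{Perez}, while its analogue for the multiplier ideals $\cJ(\uI^\lambda)$ is a finite union of polytopes.

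Much of the interest in these invariants comes from the comparison of the two kinds of ideals. If an ideal of characteristic zero and an exponent are fixed, then the multiplier ideal reduces to the test ideal for $p\gg0$ \cite{HY,Takagi}. This extends the theorem that rational singularities are $F$-rational for $p\gg0$ \cite{Hara,MS}. Consequently, $F$-thresholds converge to jumping numbers \cite{MTW}, and the error is at most $C/p$ for $p\gg0$ and some $C$ depending on the ideal \cite{MZ}.

These results rest on Serre vanishing on a resolution. Thus, they ask $p$ to be large with respect to the ideal in an unspecified way, and they give no information at a given prime, even one of good reduction. Explicit estimates are known for homogeneous and quasi-homogeneous isolated singularities \cite{BS,HNWZ}; see \cite{Shibuta,Svoray} for recent work on other special classes.

Our main result is a comparison at a given prime, for arbitrary ideals, with an error that depends only on the dimension. We call a log resolution \emph{liftable} if the resolved variety and its simple normal crossing divisor lift to $W_2(k)$. We write $\one=(1,\ldots,1)$.

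\begin{theoremx}[see Theorem \ref{ThmSmooth}]\label{MainA}
Suppose that $p\geq n$ and that $\uI$ has a liftable log resolution. Then, for every $\lambda\in\RR^t_{\geq0}$,
\[
\cJ\bigl(\uI^{\lambda+\frac{2n-1}{p}\one}\bigr)\subseteq\tau(\uI^\lambda)\subseteq\cJ(\uI^\lambda).
\]
If the ideals are principal, then $2n-1$ can be replaced by $n$.
\end{theoremx}

For a single element $f$, the proof shows that
\[
f^a\in J^{[p]}\quad\Longrightarrow\quad \cJ\bigl(f^{(a+n-1)/p}\bigr)\subseteq J,
\]
and here $n-1$ cannot be lowered (Example \ref{ExSharp}). Liftable resolutions exist for all ideals on surfaces in every characteristic, for all Newton nondegenerate polynomials, and at every prime of good reduction of a resolution in characteristic zero (Proposition \ref{PropLift}). In particular, Theorem \ref{MainA} covers families of unbounded degree in one characteristic. As far as we know, it is new already for plane curves.

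In Section \ref{SecVol}, we turn to $F$-volumes. We set
\[
P^J(\uI)=\{\lambda\in\RR^t_{\geq0}\mid \cJ(\uI^\lambda)\not\subseteq J\}
\quad\text{and}\quad
\lambda^J(I)=\sup P^J(I).
\]

\begin{theoremx}[see Theorem \ref{ThmVol}]\label{MainB}
Under the hypotheses of Theorem \ref{MainA},
\[
0\leq \Vol(P^J(\uI))-\Vol_F^J(\uI)\leq\frac{2n-1}{p}\sum_{s=1}^t\prod_{i\neq s}\lambda^J(I_i).
\]
In particular, $0\leq\lambda^J(I)-c^J(I)\leq(2n-1)/p$ for every $J$.
\end{theoremx}

The order $1/p$ is attained by three lines in the plane (Example \ref{ExLines}). In Section \ref{SecRational}, we allow $R$ to be singular, and we obtain an effective form of the theorem of Hara and Mehta--Srinivas.

\begin{theoremx}[see Corollary \ref{CorRational}]\label{MainC}
Let $R$ be a Cohen--Macaulay domain of dimension $n$, and let $c\neq0$ belong to the Jacobian ideal of $R$ over a separable Noether normalization. Let $Y\to\Spec R$ be a liftable log resolution of $c$ such that $H^0(Y,\omega_Y)=\omega_R$. If $p\geq n$ and $p>(2n-1)\ord_E(c)$ for every prime divisor $E$ on $Y$, then $R$ is $F$-rational.
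\end{theoremx}

As in \cite{Hara,MS}, we use the decomposition theorem of Deligne and Illusie \cite{DI}. The new step is to replace Serre vanishing by a complex of differential forms on $\Spec R$ whose terms have no lower local cohomology. Its pole orders grow by one with the degree of the form, and this accounts for the error term. The complex is modeled on the pole order filtration \cite{DD}, and it plays the role that the Jacobian ideal has in \cite{BS}. Its version for nonprincipal ideals uses the blowup in the manner of the Brian\c{c}on--Skoda theorem \cite{LT}.

We do not know how to remove liftability when $n\geq3$ (Question \ref{Q}). We also do not prove the conjecture that $F$-pure and log canonical thresholds agree for infinitely many primes \cite{MTW}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The main containment}\label{SecMain}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

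In this section we establish one containment, Theorem \ref{ThmMain}, from which the three theorems above follow. We begin by fixing the setting.

\begin{notation}\label{NotSetting}
Let $A$ be a smooth domain of dimension $n\geq1$. Let $A\subseteq R$ be a module-finite extension of domains such that $R$ is Cohen--Macaulay and its fraction field $K$ is separable over that of $A$. Then $R$ is a projective $A$-module. We fix a nonzero element $c$ of the Jacobian ideal $\operatorname{Fitt}_0(\Omega_{R/A})$. If $R$ is smooth, we take $A=R$ and $c=1$.

We set $\omega_R=\Hom_A(R,\omega_A)$, and $\Tr\colon F_*\omega_R\to\omega_R$ is the dual of Frobenius. Let $\uI=I_1,\ldots,I_t$ be nonzero ideals of $R$. We write $\uI^a=I_1^{a_1}\cdots I_t^{a_t}$, and
\[
r=(r_1,\ldots,r_t),\qquad r_s=\min\{\mu(I_s),n\},
\]
where $\mu$ denotes the least number of generators.
\end{notation}

\begin{definition}\label{DefRes}
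A \emph{log resolution} of $c,\uI$ is a proper birational map $\pi\colon Y\to\Spec R$, with $Y$ smooth, together with a simple normal crossing divisor $E$ such that
\[
c\,\cO_Y=\cO_Y(-C)\quad\text{and}\quad I_s\cO_Y=\cO_Y(-D_s)
\]
for divisors $C,D_1,\ldots,D_t$ supported on $E$. It is \emph{liftable} if $(Y,E)$ is the reduction of a smooth $W_2(k)$-scheme with a relative simple normal crossing divisor. Neither $\pi$ nor the ideals are required to lift. For $\beta\in\RR_{\geq0}$ and $\lambda\in\RR^t_{\geq0}$, the \emph{multiplier module} is
\[
\cJ(\omega_R,c^\beta\uI^\lambda)=H^0\Bigl(Y,\omega_Y\bigl(-\lfloor\beta C+\textstyle\sum_s\lambda_sD_s\rfloor\bigr)\Bigr)\subseteq\omega_R.
\]
If $R$ is smooth, this module is $\cJ(\uI^\lambda)\omega_R$.
\end{definition}

Until the statement of Theorem \ref{ThmMain}, we assume that each $I_s$ is generated by nonzero elements $f_{s,1},\ldots,f_{s,r_s}$. We first describe a universal model for functions with poles along these ideals.

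\begin{notation}
Let $S=k[y_{s,i}\mid 1\leq s\leq t,\ 1\leq i\leq r_s]$, graded by $\ZZ^t$ according to $s$. Let $m\in\NN^t$, and let $\sigma=(\sigma_1,\ldots,\sigma_t)$ with $\emptyset\neq\sigma_s\subseteq\{1,\ldots,r_s\}$. We denote by $T(m)_\sigma$ the $S$-module spanned over $k$ by the Laurent monomials $y^\gamma$ such that
\[
\gamma_{s,i}\geq0\ \text{ for } i\notin\sigma_s,
\qquad\text{and}\qquad
\sum_i\gamma_{s,i}\geq-m_s\ \text{ for all } s.
\]
We place it in degree $\sum_s(|\sigma_s|-1)$. The \v{C}ech differentials in the $t$ directions make $T(m)=\bigoplus_\sigma T(m)_\sigma$ a complex of $S$-modules. It has a cocycle $1$ of degree zero, all of whose components are $1$. The partial derivatives give $k$-linear maps of complexes $\partial_{s,i}\colon T(m)\to T(m+\one)$.
\end{notation}

\begin{lemma}\label{LemT}
Let $a\in\NN^t$ and $m=a+r-\one$. There is a quasi-isomorphism $L\to T(m)$, where $L$ is a bounded complex of finite free $S$-modules in nonnegative degrees, with the following property. The module $L^0$ has a basis indexed by the monomials $y^\alpha\in S$ of multidegree $a$, and $(y^\alpha)_\alpha\in L^0$ is a cocycle that maps to $1$.
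\end{lemma}

\begin{proof}
The complex $T(m)$ is the tensor product over $k$ of the complexes attached to each $s$. Hence, we may assume that $t=1$. Let $\y=(y_1,\ldots,y_r)$, and let $\check C$ be the extended \v{C}ech complex, which computes $R\Gamma_\y(S)$. The augmented complex $S\to T(m)$ is the subcomplex $\check C_{\geq-m}$. Its only cohomology is
\[
H^r_\y(S)_{\geq-m}=\bigl(0:_{H^r_\y(S)}\y^a\bigr).
\]
The complex $\RHom_S(S/\y^a,S)$ also has cohomology only in degree $r$, and its natural map to $\check C$ identifies this cohomology with the same submodule of $H^r_\y(S)$. Thus, $\RHom_S(S/\y^a,S)\cong\check C_{\geq-m}$ in the derived category, compatibly with the maps to $\check C$, and so with the maps to $S$. Taking cones, we get $\RHom_S(\y^a,S)\cong T(m)$, compatibly with the maps from $S$. We take as $L$ the dual of a finite free resolution of $\y^a$ that starts with its monomial generators.
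\end{proof}

We now pull this model back to $R$ and combine it with the de Rham complex.

\begin{definition}\label{DefP}
Fix $a\in\NN^t$ and $b\in\NN$, and set $m=a+r-\one$. Consider the $R$-modules
\[
M^j=c^{-b-2j}R\otimes_A\Omega^j_{A/k}\subseteq\Omega^j_{K/k}.
\]
Since $c$ annihilates $\Omega_{R/A}$, we have $c\,dg\in R\otimes_A\Omega^1_{A/k}$ for all $g\in R$. It follows that $dM^j\subseteq M^{j+1}$ and $dg\wedge M^j\subseteq M^{j+1}$. For $0\leq j\leq n-1$, let $P^j$ be the total complex of the Koszul complex
\[
K_\bullet\bigl(y-f;\ M^j\otimes_kT(m+j\one)\bigr)
\]
on the elements $y_{s,i}-f_{s,i}$. For $j<n-1$, we define $\nabla\colon P^j\to P^{j+1}$ on each Koszul term by
\[
\nabla(w\otimes g)=dw\otimes g+\sum_{s,i}(df_{s,i}\wedge w)\otimes\partial_{s,i}g.
\]
The map $\nabla$ is $R^p$-linear and $\nabla^2=0$. It commutes with the \v{C}ech differentials. It also commutes with multiplication by $y_{s,i}-f_{s,i}$, because the two terms $df_{s,i}\wedge w\otimes g$ given by the Leibniz rule cancel. Let $P$ be the total complex of
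\[
P^0\to P^1\to\cdots\to P^{n-1},
\]
viewed as a complex of $A$-modules through Frobenius. We have a map of complexes
\[
\iota\colon R\to P,\qquad g\mapsto g^p\otimes1,
\]
with values in the part of $P^0$ of Koszul degree zero.
\end{definition}

We fix a maximal ideal $\n$ of $A$, and $F$ denotes the Frobenius action on $H^n_\n(R)$. The next lemma is our substitute for Serre vanishing.

\begin{lemma}\label{LemVanish}
If $\eta\in H^n_\n(R)$ satisfies $c^b\uI^aF(\eta)=0$, then $\iota(\eta)=0$ in $H^n_\n(P)$.
\end{lemma}

\begin{proof}
Let $L_j\to T(m+j\one)$ be given by Lemma \ref{LemT} for $a+j\one$. The Koszul complex $N=K_\bullet(y-f;M^j\otimes_kS)$ consists of free $S$-modules, and it resolves $M^j$, on which $y_{s,i}$ acts as $f_{s,i}$. Hence, we have $R$-linear quasi-isomorphisms
\[
P^j=N\otimes_ST(m+j\one)\longleftarrow N\otimes_SL_j\longrightarrow M^j\otimes_SL_j.
\]
The last complex consists of finite projective $A$-modules in nonnegative degrees. These modules have local cohomology only in degree $n$. Therefore, $H^i_\n(P^j)=0$ for $i<n$, and $H^n_\n(P^0)$ injects into $H^n_\n(M^0\otimes_SL_0^0)$.

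Restriction of scalars along Frobenius commutes with local cohomology. The kernel of the projection $P\to P^0$ is filtered by the complexes $P^j[-j]$ with $j\geq1$, and $H^n_\n(P^j[-j])=H^{n-j}_\n(P^j)=0$. Thus, $H^n_\n(P)$ injects into $H^n_\n(P^0)$. Multiplication by $c^b$ identifies $M^0$ with $R$, so we obtain an injection
\[
H^n_\n(P)\hookrightarrow\bigoplus_\alpha H^n_\n(R).
\]
By Lemma \ref{LemT}, it sends $\iota(\eta)$ to $(c^bf^\alpha F(\eta))_\alpha$, which is zero.
\end{proof}

\begin{notation}
We fix a log resolution as in Definition \ref{DefRes}, and $Z\subseteq Y$ denotes the preimage of $\n$. We set
\[
B=(b+2n-2)C+\sum_s(m_s+n-1)D_s,\qquad G=\lfloor B/p\rfloor.
\]
Since $B$ is supported on $E$, the sheaves $\cK^j=\Omega^j_Y(\log E)(B)$ form a complex $\cK$ under $d$. We view it as a complex of $\cO_Y$-modules through Frobenius. Let $\overline{\cK}$ be its quotient by the last term $\cK^n$. Taking $p$-th powers gives maps $\cO_Y(G)\to\cK\to\overline{\cK}$.
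\end{notation}

\begin{lemma}\label{LemFactor}
In the derived category of $A$-modules, the composition
\[
R\to R\Gamma(Y,\cO_Y(G))\to R\Gamma(Y,\overline{\cK})
\]
factors through $\iota\colon R\to P$.
\end{lemma}

\begin{proof}
Let $Y_{s,i}$ be the open set where $f_{s,i}$ generates $I_s\cO_Y$. For each $s$, these sets cover $Y$. Applying the \v{C}ech resolutions for the $t$ covers in turn gives a resolution of $\overline{\cK}$. Let $Q$ be its complex of global sections. The terms of $Q$ are the groups $\Gamma(Y_\sigma,\cK^j)$ with $j\leq n-1$, where $Y_\sigma=\bigcap_s\bigcap_{i\in\sigma_s}Y_{s,i}$. There is a natural map $Q\to R\Gamma(Y,\overline{\cK})$.

Let $j\leq n-1$, $w\in M^j$, and $y^\gamma\in T(m+j\one)_\sigma$. Then $w$ is a section of $\Omega^j_Y((b+2j)C)$. On $Y_\sigma$, the rational function $f^\gamma$ is a section of $\cO_Y(\sum_s(m_s+j)D_s)$. Hence, $f^\gamma w\in\Gamma(Y_\sigma,\cK^j)$.

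We define $P\to Q$ by $w\otimes y^\gamma\mapsto f^\gamma w$ in Koszul degree zero, and by zero in the other Koszul degrees. This map kills the multiples of $y_{s,i}-f_{s,i}$, and it respects the \v{C}ech differentials. By the chain rule, it turns $\nabla$ into $d$. Thus, it is a map of complexes. It sends $\iota(g)$ to the global section $g^p$, as required.
\end{proof}

Liftability enters only in the following lemma.

\begin{lemma}\label{LemInj}
If $p\geq n$ and the resolution is liftable, then $H^n_Z(Y,\cO_Y(G))\to H^n_Z(Y,\overline{\cK})$ is injective.
\end{lemma}

\begin{proof}
We use two known results.
\begin{itemize}
\item If $B'$ is supported on $E$ and has coefficients in $\{0,\ldots,p-1\}$, then the inclusion $F_*\Omega^\bullet_Y(\log E)\to F_*(\Omega^\bullet_Y(\log E)(B'))$ is a quasi-isomorphism \cite[Lemma 3.3]{Hara}.
\item If $(Y,E)$ lifts to $W_2(k)$, then the truncation $\tau_{<p}F_*\Omega^\bullet_Y(\log E)$ is isomorphic, in the derived category of $\cO_Y$-modules, to the direct sum of its shifted cohomology sheaves \cite[\S4.2]{DI}. The sheaf in degree zero is $\cO_Y$, embedded by Frobenius.
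\end{itemize}
The first one, applied to $B'=B-pG$, and the projection formula show that $\cK$ is quasi-isomorphic to $F_*\Omega^\bullet_Y(\log E)\otimes\cO_Y(G)$. Since $n\leq p$, the second one shows that $\cO_Y(G)\to\tau_{<n}\cK$ has a retraction. Hence, the first map in
\[
H^n_Z(\cO_Y(G))\to H^n_Z(\tau_{<n}\cK)\to H^n_Z(\cK)\to H^n_Z(\overline{\cK})
\]
is injective. The kernel of the second map is a quotient of $H^{n-1}_Z(\mathcal{H}^n(\cK)[-n])=0$. The kernel of the third map is a quotient of $H^0_Z(\cK^n)$, which vanishes because $Z\neq Y$ and $\cK^n$ is torsion-free.
\end{proof}

We can now prove the containment. The ideals $I_s$ are arbitrary again.

\begin{theorem}\label{ThmMain}
In the setting of Notation \ref{NotSetting}, suppose that $p\geq n$ and that $c,\uI$ has a liftable log resolution. Then, for all $a\in\NN^t$ and $b\in\NN$,
\[
\cJ\Bigl(\omega_R,\ c^{\frac{b+2n-2}{p}}\,\uI^{\frac{a+r+(n-2)\one}{p}}\Bigr)\subseteq\Tr\bigl(F_*(c^b\uI^a\omega_R)\bigr).
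\]
\end{theorem}

\begin{proof}
It suffices to check the containment after localizing at each maximal ideal $\n$ of $A$. Suppose that $\mu(I_s)>n$. The generators of $I_s$ give sections that generate $\cO_Y(-D_s)$, and $\dim Z\leq n-1$. Hence, $n$ general $k$-linear combinations of them generate $\cO_Y(-D_s)$ along $Z$. By properness, they do so everywhere after we invert an element of $A\setminus\n$. Replacing $I_s$ by the ideal of these combinations preserves the left-hand side and can only shrink the right-hand side. Thus, we may assume that every $I_s$ has $r_s$ generators. The left-hand side is then $H^0(Y,\omega_Y(-G))$.

Consider the maps
\[
u\colon R\to\bigoplus_\alpha F_*R,\quad g\mapsto(c^bf^\alpha g^p)_\alpha,
\qquad\text{and}\qquad
v\colon R\to R\Gamma(Y,\cO_Y(G)).
\]
Let $\eta\in H^n_\n(R)$ be in the kernel of $H^n_\n(u)$. Then $\iota(\eta)=0$ by Lemma \ref{LemVanish}. By Lemma \ref{LemFactor}, $\eta$ maps to zero in $H^n_Z(Y,\overline{\cK})$. By Lemma \ref{LemInj}, $\eta$ is in the kernel of $H^n_\n(v)$.

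Let $u^*$ and $v^*$ be obtained by applying $\Hom_{D(A)}(-,\omega_A)$. By Grothendieck duality, their images in $\omega_R$ are $\Tr(F_*(c^b\uI^a\omega_R))$ and $H^0(Y,\omega_Y(-G))$, respectively. By local duality, $H^n_\n(R)$ is the Matlis dual of $(\omega_R)_\n$, and the kernels of $H^n_\n(u)$ and $H^n_\n(v)$ are the annihilators of these two images. The containment of the kernels gives $(\operatorname{im}v^*)_\n\subseteq(\operatorname{im}u^*)_\n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{First consequences}\label{SecFirst}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we give situations in which the hypothesis of Theorem \ref{ThmMain} holds, and we deduce Theorem \ref{MainA}.

\begin{proposition}\label{PropLift}
A liftable log resolution exists in each of the following cases.
\begin{itemize}
\item[(1)] The ring $R$ has dimension at most two.
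\item[(2)] Some log resolution $(Y,E)$ is a fiber of a smooth scheme with a relative simple normal crossing divisor over a smooth $\ZZ$-algebra $\Lambda$.
\item[(3)] $R$ is a polynomial ring, $t=1$, and $I_1=(f)$, where the restriction of $f$ to each face of its Newton polyhedron, compact or not, defines a smooth subscheme of the torus.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Log resolutions exist in these dimensions. The obstruction to lifting $(Y,E)$ lies in $H^2(Y,T_Y(-\log E))$ \cite[Proposition 8.22]{EV}. This group is zero, because $Y$ is proper over an affine scheme with fibers of dimension at most one.

(2) By smoothness, every map $\Lambda\to k$ lifts to $W_2(k)$.

(3) Take a smooth fan that refines the normal fan of the Newton polyhedron. The associated toric variety $Y$ is a log resolution, with $E$ the union of the toric boundary and the closure of the hypersurface $f=0$ of the torus. Both $Y$ and its boundary are defined over $\ZZ$. We lift the remaining divisor by lifting the nonzero coefficients of $f$.
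\end{proof}

Suppose that $R$ is smooth. For an ideal $I$, let $I^{[1/p^e]}$ be the smallest ideal $J$ such that $I\subseteq J^{[p^e]}$. We recall that $\Tr^e(F^e_*(I\omega_R))=I^{[1/p^e]}\omega_R$, and that $\tau(\uI^\lambda)$ is the increasing union of the ideals $(\uI^{\lceil p^e\lambda\rceil})^{[1/p^e]}$ \cite{BMS}. From now on, we write
\[
\varepsilon=(\varepsilon_1,\ldots,\varepsilon_t),\qquad \varepsilon_s=\frac{r_s+n-1}{p}.
\]
Thus $\varepsilon_s\leq(2n-1)/p$, and $\varepsilon_s=n/p$ if $I_s$ is principal.

\begin{theorem}\label{ThmSmooth}
Suppose that $R$ is smooth, $p\geq n$, and $\uI$ has a liftable log resolution. Then the following hold.
\begin{itemize}
\item[(1)] If $a\in\NN^t$ and $\uI^a\subseteq J^{[p]}$, then $\cJ(\uI^{(a+r+(n-2)\one)/p})\subseteq J$.
\item[(2)] For every $\lambda\in\RR^t_{\geq0}$,
\[
\cJ(\uI^{\lambda+\varepsilon})\subseteq(\uI^{\lceil p\lambda\rceil})^{[1/p]}\subseteq\tau(\uI^\lambda)\subseteq\cJ(\uI^\lambda).
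\]
\end{itemize}
\end{theorem}

\begin{proof}
Part (1) is Theorem \ref{ThmMain} with $c=1$. For $a=\lceil p\lambda\rceil$, we have $(a+r+(n-2)\one)/p\leq\lambda+\varepsilon$. This gives the first containment in (2), and the second one holds by definition.

The last containment is well known \cite{HY,Takagi}, and we recall the reason. Let $H=\lfloor\sum_s\lambda_sD_s\rfloor$. Since $\omega_R=H^0(Y,\omega_Y)$, the module $\uI^{\lceil p^e\lambda\rceil}\omega_R$ is contained in $H^0(Y,\omega_Y(-p^eH))$. The map $\Tr^e$ sends the latter into $H^0(Y,\omega_Y(-H))$.
\end{proof}

In particular, $\tau(\uI^\lambda)=\cJ(\uI^\lambda)$ whenever the multiplier ideal does not jump between $\lambda$ and $\lambda+\varepsilon$. We now show that Theorem \ref{ThmSmooth}(1) is optimal for principal ideals.

\begin{example}\label{ExSharp}
Let $2\leq n\leq p$, $\m=(x_1,\ldots,x_n)$, and $f=x_1^{p+1}+\cdots+x_n^{p+1}$. The blowup of the origin is a liftable log resolution, and it shows that $\lct(f)=n/(p+1)$. Since $f\in\m^{[p]}$, the theorem gives $\cJ(f^{n/p})\subseteq\m$. On the other hand, $(n-1)/p<n/(p+1)$, so $\cJ(f^{(n-1)/p})$ is the unit ideal.
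\end{example}

\begin{remark}
For one polynomial over $\ZZ$ and $p\gg0$, a bound on its $F$-thresholds that depends only on $n$ can also be extracted from the literature. One combines \cite{MZ} with the congruences for roots of the Bernstein--Sato polynomial in \cite{MTW} and the bound on these roots in \cite{Saito}. That argument inherits the unspecified lower bound on $p$, which Theorem \ref{ThmSmooth} removes.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Estimates for $F$-volumes}\label{SecVol}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $R$ is smooth, and $J$ is a proper ideal with $I_1,\ldots,I_t\subseteq\sqrt J$. Following \cite{FVol}, we consider the region
\[
B^J(\uI)=\bigcup_{e\in\NN}\ \bigcup_{a\in\V^J_{\uI}(p^e)}[0,a_1/p^e]\times\cdots\times[0,a_t/p^e].
\]
Its volume is $\Vol^J_F(\uI)$ \cite[Proposition 4.5]{FVol}. We show that it lies between $P^J(\uI)$ and a small translate of that set.

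\begin{theorem}\label{ThmVol}
Suppose that $p\geq n$ and that $\uI$ has a liftable log resolution. Then,
\[
\{\lambda\in\RR^t_{\geq0}\mid\lambda+\varepsilon\in P^J(\uI)\}\subseteq B^J(\uI)\subseteq P^J(\uI).
\]
As a consequence,
\[
0\leq\Vol(P^J(\uI))-\Vol^J_F(\uI)\leq\sum_{s=1}^t\varepsilon_s\prod_{i\neq s}\lambda^J(I_i).
\]
\end{theorem}

\begin{proof}
Suppose that $\lambda+\varepsilon\in P^J(\uI)$, and let $a=\lceil p\lambda\rceil$. By Theorem \ref{ThmSmooth}(2), $(\uI^a)^{[1/p]}\not\subseteq J$. Hence, $a\in\V^J_{\uI}(p)$. Since $\lambda\leq a/p$, we get $\lambda\in B^J(\uI)$.

Now let $a\in\V^J_{\uI}(p^e)$. The ideal $(\uI^a)^{[1/p^e]}$ is not contained in $J$, and it is contained in $\tau(\uI^{a/p^e})\subseteq\cJ(\uI^{a/p^e})$. Hence, $a/p^e\in P^J(\uI)$. Multiplier ideals grow when the exponents decrease, so the whole box below $a/p^e$ lies in $P^J(\uI)$.

The numbers $\lambda^J(I_i)$ are finite by Theorem \ref{ThmSmooth}(1), and $P^J(\uI)\subseteq\prod_i[0,\lambda^J(I_i)]$. The first set in the statement is a translate of $P^J(\uI)\cap\{\lambda\geq\varepsilon\}$. For each $s$, the part of $P^J(\uI)$ where $\lambda_s<\varepsilon_s$ has volume at most $\varepsilon_s\prod_{i\neq s}\lambda^J(I_i)$. Adding over $s$ gives the estimate.
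\end{proof}

If $J=\m$ is a maximal ideal, then $\lambda^\m(I)$ and $c^\m(I)$ are the log canonical threshold and the $F$-pure threshold at $\m$, and $P^\m(\uI)$ is convex. Thus, $B^\m(\uI)$ is convex up to the shift $\varepsilon$. On surfaces, no hypothesis remains.

\begin{corollary}
If $n=2$, then Theorems \ref{ThmSmooth} and \ref{ThmVol} hold for all nonzero ideals and all primes. In particular, for every nonzero $f\in\m$,
\[
0\leq\lct_\m(f)-\fpt_\m(f)\leq\frac2p.
\]
\end{corollary}

\begin{proof}
We have $p\geq2=n$, and Proposition \ref{PropLift}(1) applies.
\end{proof}

We now state the consequence for ideals of characteristic zero. Let $\uI$ be nonzero ideals of $\ZZ[x_1,\ldots,x_n]$ contained in $\m=(x_1,\ldots,x_n)$. A log resolution of $\uI,\m$ over $\QQ$ extends, for some $N$, to a proper map $\pi\colon\mathcal Y\to\mathbb A^n_{\ZZ[1/N]}$ with the following properties:
\begin{itemize}
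\item $\mathcal Y$ is smooth over $\ZZ[1/N]$, and $\pi$ is an open immersion outside a relative simple normal crossing divisor $\mathcal E$;
\item the ideals $I_s$ and $\m$, and the Jacobian determinant of $\pi$, define divisors that are sums of components of $\mathcal E$.
\end{itemize}

\begin{corollary}\label{CorZ}
Let $P=P^\m(\uI_\QQ)$. For every prime $p\geq n$ that does not divide $N$, the reduction $\uI_p$ satisfies
\[
0\leq\Vol(P)-\Vol^\m_F(\uI_p)\leq\frac{2n-1}{p}\sum_{s=1}^t\prod_{i\neq s}\lct_\m((I_i)_\QQ).
\]
\end{corollary}

\begin{proof}
Extending scalars to $\overline{\mathbb F}_p$ does not change the $F$-volume, and the fiber of $\pi$ is a liftable log resolution. In each characteristic, $P^\m$ is defined by the inequalities
\[
\sum_s\lambda_s\ord_{\mathcal E_i}(I_s)<1+\ord_{\mathcal E_i}(K_{\mathcal Y/\mathbb A^n}),
\]
where $\mathcal E_i$ runs over the components that meet the preimage of the origin. This preimage is a union of components of $\mathcal E$, and its strata are smooth and proper over $\ZZ[1/N]$. Hence, the same components occur in characteristics $0$ and $p$. Thus, $P^\m(\uI_p)=P$, and likewise the log canonical thresholds agree. We conclude by Theorem \ref{ThmVol}.
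\end{proof}

The next example shows that the rate $1/p$ cannot be improved.

\begin{example}\label{ExLines}
Let $R=k[x,y]$, $\m=(x,y)$, and $\underline f=x,y,x+y$. Then
\[
P^\m(\underline f)=\{\lambda\in[0,1)^3\mid\lambda_1+\lambda_2+\lambda_3<2\},
\]
which has volume $5/6$. There are $\binom p2$ vectors $a\in\{0,\ldots,p-1\}^3$ whose entries add up to $2p-1$. Each of them satisfies $\underline f^a\in\m^{2p-1}\subseteq\m^{[p]}$, so the cube $a/p+(0,1/p)^3$ does not meet $B^\m(\underline f)$. This cube meets $P^\m(\underline f)$ in a simplex of volume $1/(6p^3)$. Together with Theorem \ref{ThmVol}, this gives
\[
\frac{p-1}{12p^2}\leq\frac56-\Vol^\m_F(\underline f)\leq\frac6p
\]
for every prime $p$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relations with rational singularities}\label{SecRational}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

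In this section we return to the general setting of Notation \ref{NotSetting}. The test module $\tau(\omega_R)$ is the smallest nonzero submodule of $\omega_R$ that is stable under $\Tr$, and
\[
\tau(\omega_R,\uI^\lambda)=\sum_{e\geq0}\Tr^e\bigl(F^e_*(\uI^{\lceil p^e\lambda\rceil}\tau(\omega_R))\bigr)
\]
(see \cite{ST}). Since $R$ is Cohen--Macaulay, it is $F$-rational if and only if $\tau(\omega_R)=\omega_R$ \cite{Smith}. The elements of the Jacobian ideal are completely stable test elements \cite[Corollary 1.5.4]{HH}. Hence, $c$ annihilates the tight closure of zero in the top local cohomology at each maximal ideal. By duality, $c\,\omega_R\subseteq\tau(\omega_R)$.

\begin{theorem}\label{ThmSingular}
Suppose that $p\geq n$ and that $c,\uI$ has a liftable log resolution. Then, for every $\lambda\in\RR^t_{\geq0}$,
\[
\cJ\bigl(\omega_R,c^{\frac{2n-1}{p}}\uI^{\lambda+\varepsilon}\bigr)\subseteq\tau(\omega_R,\uI^\lambda)\subseteq\cJ(\omega_R,\uI^\lambda).
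\]
\end{theorem}

\begin{proof}
We apply Theorem \ref{ThmMain} with $b=1$ and $a=\lceil p\lambda\rceil$. It shows that the first module is contained in $\Tr(F_*(\uI^ac\,\omega_R))$. This lies in $\tau(\omega_R,\uI^\lambda)$, because $c\,\omega_R\subseteq\tau(\omega_R)$.

The module $H^0(Y,\omega_Y)$ is nonzero and stable under $\Tr$, so it contains $\tau(\omega_R)$. The second containment now follows as in the proof of Theorem \ref{ThmSmooth}.
\end{proof}

\begin{corollary}\label{CorRational}
Suppose that $p\geq n$ and that $c$ has a liftable log resolution $Y$. If $p>(2n-1)\ord_E(c)$ for every prime divisor $E$ on $Y$, then $\tau(\omega_R)=H^0(Y,\omega_Y)$. If moreover $H^0(Y,\omega_Y)=\omega_R$, then $R$ is $F$-rational.
\end{corollary}

\begin{proof}
We take $t=1$ and $I_1=R$ in Theorem \ref{ThmSingular}. By hypothesis, $\lfloor\frac{2n-1}{p}C\rfloor=0$. Hence, both multiplier modules are equal to $H^0(Y,\omega_Y)$.
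\end{proof}

We compare this bound with the actual behavior in a classical case.

\begin{example}
Let $n\geq3$ be prime to $p$, and let $R=k[x_0,\ldots,x_n]/(x_0^n+\cdots+x_n^n)$. We take $A=k[x_1,\ldots,x_n]$ and $c=x_0^{n-1}$. The blowup of the origin is a crepant liftable log resolution of $c$, and all coefficients of $C$ are $n-1$. Hence, $R$ is $F$-rational for $p>(2n-1)(n-1)$.

On the other hand, suppose that $p=un+n-1$ with $u\leq n-3$. Then $(n+1)u<p-1$, so every monomial of $(x_0^n+\cdots+x_n^n)^{p-1}$ lies in $(x_0^p,\ldots,x_n^p)$. By Fedder's criterion \cite{Fedder}, $R$ is not $F$-pure. Since it is Gorenstein, it is not $F$-rational. This happens for every prime $p\equiv-1\pmod n$ with $p\leq n^2-2n-1$.
\end{example}

The conclusion of Theorem \ref{ThmSmooth} makes sense without a resolution, since log canonical thresholds can be defined with divisorial valuations. This suggests the following problem, which we leave open for $n\geq3$.

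\begin{question}\label{Q}
Let $R$ be smooth of dimension $n$, let $\m$ be a maximal ideal, and let $0\neq f\in\m$. Does $f^a\in\m^{[p]}$ always imply that $\lct_\m(f)\leq(a+n-1)/p$?
\end{question}

\end{document}
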